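# Note on Small Rotating Black Holes in $AdS_p\times S^q$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Horowitz and Hubeny showed that the flux supporting $AdS_p\times S^q$ can remain static around a small Schwarzschild black hole. We study the same problem for arbitrary rotation and reduce it exactly to ordinary differential equations. In $AdS_5\times S^5$ and $AdS_4\times S^7$, every nonextremal Myers–Perry black hole whose rotation is aligned with the background admits a stationary flux that leaves its area unchanged. If the rotation of the horizon does not preserve the background flux, the area must grow, and we find the rate. In $AdS_7\times S^4$ alignment is not enough: there are infinite sequences of aligned black holes for which no stationary test field exists. These black holes carry linear four-form hair.

---

According to the AdS/CFT correspondence [1], small black holes in $AdS_5\times S^5$ describe states of a gauge theory. To learn about asymptotically flat black holes from this, one needs to know that a small black hole is close to a vacuum solution, even though it sits in a background five-form. Horowitz and Hubeny [2] checked this for the Schwarzschild solution. They showed that a static test five-form exists which is regular on the horizon, matches the background, and does not increase the horizon area. They did the same for the other $AdS_p\times S^q$ vacua. The static $AdS_5\times S^5$ black holes have since been constructed numerically with full backreaction [3].

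Most black holes rotate, however, and the vacuum solution is then that of Myers and Perry [4]. For a Maxwell field, a uniform field aligned with the rotation can be built from Killing vectors [5,6], but this construction gives only two-forms. In four dimensions, a misaligned field exerts a torque on the black hole [7,8]. Static response has also been computed for higher forms on spherical black holes [9] and for Maxwell fields on five dimensional rotating ones [10]. The closest general result is Lunin's separation of variables for form fields on Myers–Perry spacetimes [11]. Separability does not tell us whether a solution that is regular on the horizon can approach a prescribed flux at infinity. To our knowledge this question has remained open.

We answer it below for all aligned black holes in $AdS_5\times S^5$, $AdS_4\times S^7$ and $AdS_3\times S^3$: the conclusion of [2] holds over the whole nonextremal range of spins. In $AdS_5\times S^5$ and $AdS_3\times S^3$, a solution also exists for any orientation of the spins, except possibly at finitely many masses for each choice of rotation parameters. We compute the flux through the horizon exactly, and show that it is positive for every solution if the horizon's rotation does not preserve the background. Finally, we show that the conclusion of [2] fails for certain aligned black holes in $AdS_7\times S^4$. As in [2], the form is treated as a test field. This is the leading approximation when the AdS radius $R$ is taken large with the black hole held fixed.

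We begin with the boundary conditions. Let $D=p+q$ with $p,q\ge3$. At distances from the black hole much smaller than $R$, the background is flat and its flux is a constant $p$-form $C$. For a black hole at rest in $AdS_5\times S^5$,

$$C=(1+*)\,dt\wedge dx^1\wedge\cdots\wedge dx^4 . \tag{1}$$

If the black hole moves along the sphere, $C$ is a boost of (1). We allow any constant $C$. By a *solution* we mean a stationary form $F$ with $dF=d{*F}=0$, which is smooth on and outside the future horizon, and whose Cartesian components tend to those of $C$.

The rotation is described by an antisymmetric matrix $A$ acting on $\mathbb R^{D-1}$. It rotates orthogonal planes with parameters $a_i\ge0$, and we denote the area forms of these planes by $\omega_i$. We call the black hole *aligned* if the planes can be chosen so that $C$ is invariant under the rotation of each plane with $a_i\neq0$. For (1) this means $A\in so(4)\oplus so(5)$. A boost along the remaining axis of $S^5$ preserves alignment, so aligned black holes can carry all five angular momenta of $SO(4)\times SO(6)$.

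Define a radius $r$ and a unit vector $n$ by $x=(r+A)n$, and set

$$\begin{gathered}G=(r+A)^{-1},\qquad N=GG^T,\qquad \Omega=AN,\qquad \Pi=\det(r+A)/r,\\ u=G^Tn=Nx,\qquad w=Gn,\qquad \sigma=u\cdot n=r\,u^2 .\end{gathered}\tag{2}$$

Then $G=rN-\Omega$, $\,dr=u\cdot dx/\sigma$, and $\Pi'/\Pi=\operatorname{tr}G-1/r$, where a prime denotes $d/dr$. The flat volume element is $r\sigma\Pi\,dr$ times the round measure for $n$. In ingoing Kerr–Schild form, the Myers–Perry metric [4] is

$$g=\eta+\frac{\mu}{\sigma\Pi}\,k\otimes k,\qquad k=dt+n\cdot dx . \tag{3}$$

The one-form $k$ is null, with $\iota_kdk=0$ and $\iota_kdr=1$. The horizon is at the largest zero $r_+$ of $f=1-\mu r/\Pi$, and we assume throughout that $f'(r_+)>0$. A subscript $+$ denotes a value there. The metric (3) is smooth at $r_+$, the area element is $\Pi_+$ times the round measure, and the null generator is

$$\xi=\partial_t+(\Omega_+x)\cdot\partial_x,\qquad \xi^a=r\sigma\,g^{ab}\partial_br\quad\text{at } r=r_+ . \tag{4}$$

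Indices will now be raised with $\eta$. Write $\varepsilon_v$ for the wedge product with $v$ and $\iota_v$ for contraction, and $\varepsilon^i,\iota^i$ for the spatial basis directions. Define

$$[M]=M_{ij}\varepsilon^i\iota^j,\qquad \Lambda=\Omega_{ij}\varepsilon^i\varepsilon^j,\qquad \Lambda^\dagger=-\Omega_{ij}\iota^i\iota^j,\qquad K=\varepsilon_k\iota_k ,$$

and let $\delta=\iota^i\partial_i$ be the flat divergence. Since $\det g=-1$, the field equations for a stationary form are

$$dF=0,\qquad \delta\Big(F-\frac{\mu}{\sigma\Pi}KF\Big)=0 . \tag{5}$$

Our ansatz contains two $p$-forms $\alpha(r)$ and $\beta(r)$, whose Cartesian components depend only on $r$:

$$F=\alpha+dr\wedge\Big(\iota_k\gamma+\frac{\varepsilon_k\Lambda^\dagger\beta}{\Pi}\Big)+d\Big(\frac{K\iota_u\beta}{\sigma\Pi}\Big),\qquad \gamma\equiv\frac{\beta'-[G]\beta}{\Pi}. \tag{6}$$

To differentiate it, regard $n=Gx$, $u=Nx$ and $\sigma=ru^2$ as functions of independent variables $r$ and $x$. Let $d_x$ and $\delta_x$ act at fixed $r$. We have $d_x\iota_k=[G^T]$ and $d_x\varepsilon_k=\Lambda$, so $F$ is closed provided

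$$\alpha'=[G^T]\gamma+\Lambda\Lambda^\dagger\beta/\Pi . \tag{7}$$

We call (6) a *trial field* if $\beta$ is arbitrary and (7) holds. Each trial field has a companion

$$\hat F=\alpha-\frac{[G^T]\beta}{\Pi}+\iota_{dr}X-\delta\Big(\frac{\varepsilon_uK\beta}{\sigma\Pi}\Big),\qquad X=\Big(\varepsilon_k[G^T]-\Lambda\iota_k+\varepsilon_u-\frac{\varepsilon_k}{r}\Big)\frac{\beta}{\Pi}. \tag{8}$$

The reduction to ordinary differential equations rests on three identities:

$$\delta\hat F=0,\qquad KF=K(\alpha+\gamma),\qquad F-\hat F=\frac{K\beta'}{r\sigma\Pi}. \tag{9}$$

For the first, note that $\delta\hat F=\iota_{dr}\{(\alpha-[G^T]\beta/\Pi)'-\delta_xX\}$. Using (7),

$$\begin{aligned}\Pi\,(\alpha-[G^T]\beta/\Pi)'&=\big(\Lambda\Lambda^\dagger+(\operatorname{tr}G-[G])[G^T]+[(G^T)^2-G^T/r]\big)\beta,\\ \Pi\,\delta_xX&=\big(\Lambda\Lambda^\dagger+(\operatorname{tr}G-[G])[G^T]+[2\Omega G^T+G/r-N]\big)\beta .\end{aligned}$$

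These agree because $2\Omega=G^T-G$ and $G+G^T=2rN$.

For the second, the last term of (6) has the form $d(k\wedge\phi)$ with $\iota_k\phi=0$. It is annihilated by $K$, since $\iota_kdk=0$. The middle term contributes $K\gamma$, since $\iota_kdr=1$.

For the third, $\partial_i\sigma|_r=-\partial_ru_i$ gives the chain rule

$$\sigma\,\partial_i(\phi/\sigma)=\partial_i\phi|_r+\partial_r(u_i\phi/\sigma).$$

We also have $\varepsilon_uK\iota_u+\iota_u\varepsilon_uK=\sigma(K/r-\varepsilon_u\iota_k)$. Hence, with $b=\beta/\Pi$,

$$\sigma\Big\{d\frac{K\iota_ub}{\sigma}+\delta\frac{\varepsilon_uKb}{\sigma}\Big\}=d_x(K\iota_u)\,b+\delta_x(\varepsilon_uK)\,b+\partial_r\big\{(K/r-\varepsilon_u\iota_k)b\big\}. \tag{10}$$

The operators on the right are

$$\begin{aligned}d_x(K\iota_u)&=\Lambda\iota_k\iota_u-\varepsilon_k[G^T]\iota_u+\varepsilon_k[N]\iota_k\\&=\iota_u(\varepsilon_k[G^T]-\Lambda\iota_k)-\sigma[G^T]-2\varepsilon_{\Omega u}\iota_k+\varepsilon_k\iota_{Nn}+\varepsilon_k[N]\iota_k,\\ \delta_x(\varepsilon_uK)&=K\operatorname{tr}N-\varepsilon_k[N]\iota_k+\varepsilon_k\iota_{Nn}+\varepsilon_u\big\{([G]-\operatorname{tr}G)\iota_k-\iota_w-\varepsilon_k\Lambda^\dagger\big\},\\ \partial_r(K/r-\varepsilon_u\iota_k)&=-K/r^2-(\varepsilon_w\iota_k+\varepsilon_k\iota_w)/r+2r\varepsilon_{Nu}\iota_k+\varepsilon_u\iota_w .\end{aligned}$$

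To add them we use

$$rNu-\Omega u=Nn,\qquad 2Nn-\frac wr=\frac ur,\qquad \frac{\varepsilon_k\iota_u}{r}=\varepsilon_u\iota_u+\iota_u\Big(\varepsilon_u-\frac{\varepsilon_k}r\Big),\qquad [G]\iota_k+\iota_u=\iota_k[G].$$

The trace terms combine with $b'$ to give $\beta'/\Pi$, and the right side of (10) becomes

$$\frac{K\beta'}{r\Pi}-\varepsilon_u\big(\iota_k\gamma+\varepsilon_k\Lambda^\dagger b\big)+\iota_uX-\sigma[G^T]b .$$

Dividing by $\sigma$ gives the third identity.

Comparing (9) with (5), we see that (6) satisfies the full field equations whenever

$$\beta'=\Pi\gamma+[G]\beta=\mu r(\alpha+\gamma),\qquad \alpha'=[G^T]\gamma+\Lambda\Lambda^\dagger\beta/\Pi . \tag{11}$$

This holds for all $D$, $p$ and $A$. The operators in (11) commute with $dt\wedge$, so the electric and magnetic parts of $\alpha$ and $\beta$ can be treated separately as spatial forms. Every rotation that commutes with $A$ is a symmetry of (11).

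We next examine the two ends of the radial interval. At the horizon, put $v=\Pi\alpha-[G]\beta$. Then $\beta'=\mu rv/(\Pi f)$, and $v'$ equals $2[\Omega]\beta'$ plus terms with regular coefficients. So $r_+$ is a regular singular point whose exponents are zero or imaginary. By the Frobenius method there is exactly one smooth solution for each $\beta_+$, and it obeys

$$\Pi_+\alpha_+=[G_+]\beta_+ . \tag{12}$$

We call such solutions of (11) regular. The corresponding field (6) is smooth on the future horizon.

At large $r$, put $z=\beta/r^2-\mu\alpha/2$. Both $\alpha'$ and $z'+2z/r$ are $O(r^{2-D})(|\alpha|+|z|)$. By Gronwall's inequality, $\beta=O(r^2)$ and $\alpha$ has a limit $\alpha_\infty$. It follows from (6) that $F\to\alpha_\infty$. If $\alpha_\infty=0$, then $\alpha=O(r^{3-D})$ and $\beta'=O(r^{4-D})$, so $\beta$ is bounded. Substituting this back gives $\beta'=O(r^{2-D})$ and $\alpha,\gamma,F=O(r^{1-D})$.

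We thus have a linear map $\beta_+\mapsto\alpha_\infty$ from the constant $p$-forms to themselves. It is onto unless there is a *zero mode*, meaning a nonzero regular solution of (11) with $\alpha_\infty=0$. For aligned $C$ we can restrict the map to forms invariant under the rotation of each plane with $a_i\ne0$, and only zero modes with that invariance matter.

Most zero modes are excluded by a conservation law. For $C=dt\wedge C_E+C_B$, averaging the flat inner product $\langle C,KC\rangle$ over $n$ gives the positive definite form

$$\|C\|^2=(C,C)=\frac{q\,|C_E|^2+p\,|C_B|^2}{D-1}. \tag{13}$$

For two trial fields, (7) implies

$$\big\{(\alpha_1,\beta_2)-(\alpha_2,\beta_1)\big\}'=(\alpha_1+\gamma_1,\beta_2')-(\alpha_2+\gamma_2,\beta_1'). \tag{14}$$

The right side vanishes when both satisfy (11). Take the second to be $[Ω_+]$ applied to the first, and evaluate at the horizon using (12). Since $[N]$ is symmetric and commutes with the antisymmetric operator $[\Omega]$, every regular solution has

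$$-\big(\alpha(r),[\Omega_+]\beta(r)\big)=\|[\Omega_+]\beta_+\|^2/\Pi_+ . \tag{15}$$

For a zero mode the left side tends to zero, so $[\Omega_+]\beta=0$ everywhere.

After complexifying, a zero mode can be given definite charges $\nu_i\in\{0,\pm1\}$ under the rotations of the planes. We have just shown that

$$\sum_i\frac{\nu_ia_i}{r^2+a_i^2}=0 \tag{16}$$

at $r=r_+$. For the modes relevant to an aligned black hole, (16) holds identically in $r$. For arbitrary modes it also holds identically, unless $r_+$ is one of finitely many values determined by the $a_i$. We leave these exceptional values aside in the misaligned case. It remains to study forms annihilated by $[\Omega(r)]$ for all $r$.

Let $\zeta=r^2$, with a dot for $d/d\zeta$, and define

$$\tau_i=\frac{r^2}{r^2+a_i^2},\qquad y_i=\sqrt{\tau_i(1-\tau_i)},\qquad \theta=\tfrac12r\operatorname{tr}G-1 .$$

Then $\zeta\dot f=(1-f)\theta$. Since $\theta$ is nondecreasing, it is positive for $r\ge r_+$. Eliminating $\alpha=f\beta'/(\mu r)+[G]\beta/\Pi$ from (11) gives

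$$\frac{d}{d\zeta}\big(f\dot\beta\big)=\frac{1-f}{\zeta^2}\,V\beta,\qquad V=\frac{r^2}{4}\Big(r^2[N](\operatorname{tr}N-[N])+2[\Omega^2]+\Lambda\Lambda^\dagger\Big). \tag{17}$$

To make $V$ explicit, choose a list of planes which includes all the rotating ones. Consider the product of the $\omega_i$ for $i$ in a subset $I$, wedged with $j$ of the directions outside the listed planes. Let $J$ be the complementary set of planes and $\bar\jmath$ the number of unused outside directions. Put $\tau_I=\sum_{i\in I}\tau_i$ and $L=\sum_iy_i\,\omega_i\wedge$. On these forms,

$$V=\Big(\tau_I+\frac j2\Big)\Big(\tau_J+\frac{\bar\jmath}2\Big)+H,\qquad H=LL^\dagger-\sum_{i\in I}y_i^2=L^\dagger L-\sum_{i\in J}y_i^2 . \tag{18}$$

The operator $H$ replaces one $\omega_i$ by a different $\omega_l$ with coefficient $y_iy_l$. Exchanging $(I,j)$ with $(J,\bar\jmath)$ leaves $V$ unchanged.

The matrix $V$ need not be positive, so we use a more flexible criterion. Let $h(\zeta)$ be a smooth bounded function vanishing at the horizon. For a zero mode, multiply (17) by $\beta$ and integrate. Add the integral of the derivative of $(1-f)h|\beta|^2/\zeta$, which is zero, and complete the square in $\dot\beta$. This gives

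$$\int_{\zeta_+}^\infty\frac{1-f}{\zeta^2}\;\beta\cdot(V+e)\beta\;d\zeta\le0,\qquad e=\zeta\dot h-(\theta+1)h-\frac{1-f}{f}h^2 . \tag{19}$$

On spatial $m$-forms, $V\to m(D-1-m)/4>0$ at infinity. So there is no zero mode if we can choose $h$ with $V+e\ge0$ everywhere and $e\to0$ at infinity.

We now specialize to $AdS_5\times S^5$, where there are four planes and one further axis. We may assume that all the charges of a zero mode vanish. Indeed, if $\nu_i\ne0$ and $a_i\ne0$, the identity (16) requires a second plane with $a_l=a_i$ and $\nu_l=-\nu_i$. A ladder operator of the $SU(2)$ mixing these planes then gives a nonzero zero mode with $\nu_i=\nu_l=0$. If $a_i=0$, the $SO(3)$ acting on that plane and the axis removes $\nu_i$ in the same way.

The spatial degree is four or five, and the symmetry of (18) exchanges these cases. So it suffices to take $\beta=\sum_{i<l}\beta_{il}\,\omega_i\wedge\omega_l$. For a pair $I=\{i,l\}$ write $y_I=y_iy_l$ and $\pi_I=\tau_i\tau_l$. Then

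$$\theta=\sum_i\tau_i-\tfrac12,\qquad V=\theta\tau_I-2\pi_I+LL^\dagger .$$

This can be negative. For four equal spins at extremality, $V$ has eigenvalue $-1/32$ on the horizon. We will show that (19) nevertheless applies. Put

$$P=y_1y_2y_3y_4,\qquad Y=\sum_iy_i^2\le1,\qquad Z=2\theta+8P .$$

First we bound $V$ by three $2\times2$ blocks. Let $U_i=\sum_{l\ne i}y_iy_l\beta_{il}$, with $\beta_{li}=\beta_{il}$. Since $y_i^2\le1/4$, we have $|L^\dagger\beta|^2\ge4\sum_i U_i^2$. Projecting $U$ on the three orthonormal vectors $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$ gives

$$|L^\dagger\beta|^2\ge4\sum(y_I\beta_I-y_J\beta_J)^2 ,$$

where the sum runs over the three splittings into complementary pairs $I,J$. The resulting blocks have off-diagonal entry $-4P$. Their diagonal entries satisfy

$$\theta\tau_J-2\pi_J+4y_J^2\ \ge\ Zy_J . \tag{20}$$

To check (20), take $J=\{3,4\}$ and put $c=(1-\tau_3)(1-\tau_4)$ and $s=(1-2\tau_3)(1-2\tau_4)$. We have

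$$y_J^2=c\,\pi_J,\qquad \tau_J-2y_J\ge\tau_3^2+\tau_4^2,\qquad 4y_I\le2\tau_I-\tau_I^2 .$$

So the left side of (20) minus the right side is at least

$$\theta(\tau_3-\tau_4)^2+\pi_J\big\{s+2(1-2c)\tau_I+2c\,\tau_I^2\big\}.$$

If $c>1/2$, the braces are at least $s-(2c-1)^2/(2c)$, which is nonnegative because $s\ge2c-1$. If $c\le1/2$, they are at least $s$, and only $s<0$ needs attention. In that case we may take $\tau_4<1/2<\tau_3$. Then $(\tau_3-\tau_4)^2\ge-s$ and $\theta\ge\tau_4\ge\pi_J$, so the total is again nonnegative. This proves (20).

If some $a_i$ vanishes, then $P=0$ and $V\ge0$, and we can take $h=0$. Otherwise choose

$$h=2P(1-\rho^2),\qquad \rho=\zeta_+/\zeta .$$

For $\lambda\le1$, the $\lambda$ derivative of $\theta(\lambda\zeta)$ is $\sum_i y_i^2/(1-(1-\lambda)\tau_i)^2\ge Y$, where $y_i,\tau_i,Y$ are evaluated at $\zeta$. Hence $\theta(\lambda\zeta)\ge(\lambda-\rho)Y$ for $\rho\le\lambda\le1$, and

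$$\theta\ge(1-\rho)Y,\qquad \frac f{1-f}\ge-\ln(1-f)=\int_\rho^1\theta(\lambda\zeta)\frac{d\lambda}{\lambda}\ge\frac Y2(1-\rho)^2 .$$

Using $\zeta\dot P=(3/2-\theta)P$, we find that $e\to0$ at infinity and

$$e\ge P(4-\Xi),\qquad \Xi=(3+4\theta)(1-\rho^2)+8(1+\rho)^2P/Y .$$

Since $Y\le1$ and $P\le Y^2/16$, the quantity $\Xi$ obeys

$$\begin{aligned}Y\Xi&\le(7+3\rho-4\rho^2)\theta+32P\le4Z,\\ \Xi&\le4\theta+3(1-\rho^2)+\tfrac12(1+\rho)^2\le4+2Z .\end{aligned}\tag{21}$$

By (20), $V+e$ is bounded below by the blocks

$$M=\begin{pmatrix}Zy_I+P(4-\Xi)&-4P\\-4P&Zy_J+P(4-\Xi)\end{pmatrix}.$$

Let $S=y_I+y_J$. Then $4P\le S^2$ and $S\le Y/2\le1/2$, so the first line of (21) gives $Z\ge\Xi S/2$. The trace $ZS+2P(4-\Xi)$ is therefore positive. The determinant is given by

$$\det M/P=Z^2+(4-\Xi)ZS+P\,\Xi(\Xi-8).$$

For $\Xi\le8$ this is at least $(Z-\Xi S/2)(Z+(8-\Xi)S/2)\ge0$. For $\Xi>8$ it is at least $Z(Z-(\Xi-4)S)$, which is nonnegative by the second line of (21).

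Thus $V+e\ge0$ and there are no zero modes. **A solution exists for every aligned nonextremal black hole in $AdS_5\times S^5$. For given $a_i$, it exists for every $C$ at all but finitely many values of $r_+$.** Since $C$ is self-dual, $(F+*F)/2$ is a self-dual solution with the same limit.

We still have to determine whether the field changes the horizon area. The source in the Raychaudhuri equation is $T_{ab}\xi^a\xi^b=|\iota_\xi F|_g^2\ge0$, and we write $\mathcal P[F]$ for its average over the horizon. We will compute it for an arbitrary solution, without assuming the form (6). The argument applies to all $p,q\ge3$.

Consider stationary pairs $(F,\hat F)$ with $dF=0=\delta\hat F$. For a trial field $\hat F$ is (8), and for a solution of (5) it is $F-\mu KF/(\sigma\Pi)$. Since $3\le p\le D-3$, each $F$ has a stationary potential $B$, unique up to the derivative of a stationary form. Define

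$$Q(1,2)=\oint\langle\hat F_1,dr\wedge B_2\rangle\,r\sigma\Pi,\qquad W(1,2)=Q(1,2)-Q(2,1),$$

where $\oint$ is the average over $n$ at fixed $r$. This is gauge invariant. It involves only the pullbacks, to the surface of constant $r$, of $F$ and the flat dual of $\hat F$. For a trial field these pullbacks depend only on the values of $\alpha$ and $\beta$ at that radius.

By the divergence theorem, $Q(1,2)'=\oint\langle\hat F_1,F_2\rangle\,r\sigma\Pi$. Since $K$ is symmetric, $W$ is constant for two solutions of (5). For two trial fields, (9) shows that $W'$ equals the right side of (14). Therefore

$$W(1,2)=(\alpha_1,\beta_2)-(\alpha_2,\beta_1). \tag{22}$$

To see that there is no constant of integration, deform $\beta_1$ and $\beta_2$ so that they vanish beyond some larger radius. There both fields are constant forms, $Q$ is symmetric, and both sides vanish.

Now let $F_1=F$ be any solution. We *define* $\alpha(r)$ and $\beta(r)$ by requiring (22) for all trial fields $F_2$. They are smooth down to $r_+$. Their pairing with every solution of (11) is constant, and this pairing is nondegenerate and preserved by (11). So they are themselves a regular solution of (11).

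They also satisfy $\alpha_\infty=C$. To see this, test at radius $r$ with $\alpha_2=0$ and $\beta_2$ fixed. Both pullbacks of the trial field then have potentials of order $r^{2-D}$. After an integration by parts, the contribution of $(F-C,\hat F-C)$ to $W$ tends to zero. The pair $(C,C)$ is the trial field with $\beta=0$, and contributes $(C,\beta_2)$.

It follows that **a solution exists if and only if (11) has a regular solution with $\alpha_\infty=C$.** Every solution is a field of the form (6) plus a remainder $F_\perp$, which is $W$-orthogonal to all trial fields.

The form $\iota_\xi F$ is a stationary potential for $\mathcal L_\xi F$. So (4) and rotational invariance give

$$\Pi_+\mathcal P[F]=Q(F,\mathcal L_\xi F)=\tfrac12W(F,\mathcal L_\xi F).$$

The derivative $\mathcal L_\xi$ preserves trial fields and acts on $\alpha,\beta$ as $-[\Omega_+]$. The cross terms with $F_\perp$ therefore vanish, and (15) and (22) yield

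$$\mathcal P[F]=\frac{\|[\Omega_+]\beta_+\|^2}{\Pi_+^2}+\mathcal P[F_\perp],\qquad \mathcal P[F_\perp]\ge0 . \tag{23}$$

For the aligned solutions constructed above both terms are zero, so **$T_{ab}\xi^a\xi^b=0$ everywhere on the horizon.** The same is true of $*F$, which has the same stress tensor, and hence of $(F+*F)/2$. On the other hand, $[\Omega_+]\beta_+=0$ implies $[\Omega_+]C=0$. So **if $[\Omega_+]C\ne0$, every solution has $\mathcal P>0$, and the area grows.** The flux of energy is proportional to $Q(F,\mathcal L_{\partial_t}F)=0$. The growth therefore comes from a loss of angular momentum at fixed mass, as Press found for Kerr in a scalar field [7].

The rate can be given in closed form for slow rotation. At $A=0$, equation (17) is hypergeometric. In ten dimensions its regular solution is

$$\beta=\beta_+\,{}_2F_1\big(\tfrac47,\tfrac57;1;f\big),\qquad \beta_+=c_0\,r_+^9\,C,\qquad c_0=\frac{\Gamma(4/7)\,\Gamma(5/7)}{2\,\Gamma(2/7)}, \tag{24}$$

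where $c_0$ is fixed by $\beta\sim\mu r^2C/2$. This is the solution found numerically in [2], whose functions $g_1$ and $g_2$ are the magnetic components of $\alpha$ and $\alpha+\gamma$.

For small $A$, the map $\beta_+\mapsto\alpha_\infty$ remains invertible by continuity. The field (6) and its dual then have the same $\beta$ and the same $\mathcal P$. By (23) their difference carries no flux, so $(F+*F)/2$ also has this $\mathcal P$. Let $|\Omega_\perp|^2$ be the sum of $(\Omega_+)_{ij}^2$ over $i$ along $AdS_5$ and $j$ along $S^5$. For (1) we have $\|[\Omega_+]C\|^2=\frac{10}9|\Omega_\perp|^2$.

With the normalization (1), Einstein's equation gives $R_{ab}\xi^a\xi^b=4|\iota_\xi F|_g^2/R^2$. The linearized Raychaudhuri equation [12] for the area $\mathcal A$ is then $\kappa\,d\ln\mathcal A/dt=4\mathcal P/R^2$. Since $\kappa=7/(2r_+)$ at $A=0$, to leading order in the rotation

$$\frac{d\ln\mathcal A}{dt}=\frac{80}{63}\,c_0^2\,\frac{r_+^3\,|\Omega_\perp|^2}{R^2}. \tag{25}$$

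As a check on (11) and (23), one can apply the explicit formulas to Kerr, with $\mu=2M$ and a magnetic field $B_0$ perpendicular to the spin. The regular solution is $\beta=M(r^2+a^2)C$. In Gaussian units the first term of (23) gives $dJ/dt=-\frac23MB_0^2J$, which is the result of King and Lasota [8].

We turn now to the other backgrounds. For $AdS_3\times S^3\times T^4$ the torus plays no role, and $D=6$. The same reductions as in ten dimensions leave only combinations of $\omega_1$ and $\omega_2$. On these, (18) gives $V=\theta\tau_I+LL^\dagger>0$. So the existence statements for $AdS_5\times S^5$ hold here as well.

For $AdS_4\times S^7$, the Chern–Simons term in the field equation is quadratic in $F$ and drops out for a test field. An aligned black hole has a nonrotating direction in each factor, so we can use (18) with $j+\bar\jmath\ge2$. The two expressions for $H$ give $H\ge-\tau_I$ and $H\ge-\tau_J$. Averaging them,

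$$H\ge-\frac{\bar\jmath\,\tau_I+j\,\tau_J}{j+\bar\jmath}\ge-\frac{\bar\jmath\,\tau_I+j\,\tau_J}{2}.$$

Hence $V\ge0$, and (19) applies with $h=0$. Every aligned nonextremal black hole in $AdS_4\times S^7$ admits a solution with no flux through the horizon. The same proof covers aligned black holes in $AdS_7\times S^4$ if one of the five $a_i$ vanishes.

When all five planes rotate in $AdS_7\times S^4$, the conclusion can fail. We work with the dual four-form, and label the planes so that the first and third are tangent to $S^4$. Then $C=\omega_1\wedge\omega_3$, and the black hole is aligned. Fix

$$a_1=a_2=a_3=a_4=a>0,\qquad a_5^2>\tfrac{16}7a^2 , \tag{26}$$

and let $r_+$ vary. Write $\tau$ for the common value of $\tau_1,\dots,\tau_4$, so that $\theta=4\tau+\tau_5-1$. The form

$$\beta_0=(\omega_1-\omega_2)\wedge(\omega_3-\omega_4)$$

is annihilated by $L^\dagger$, and is an eigenvector of $V$ at every radius. Since $V$ is symmetric, the component $\varphi$ of any solution of (11) along $\beta_0$ decouples:

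$$\frac d{d\zeta}\big(f\dot\varphi\big)=\frac{2(1-f)\,\tau(\theta-\tau)}{\zeta^2}\,\varphi . \tag{27}$$

The black hole becomes extremal when $\zeta_+$ decreases to the zero $\zeta_0$ of $\theta$. At that point $\zeta\dot\theta=\sum_i y_i^2=4\tau(2-5\tau)$. For the extremal black hole, $f\simeq2\tau(2-5\tau)(\zeta/\zeta_0-1)^2$ near the horizon. The solutions of (27) then behave as $(\zeta-\zeta_0)^\lambda$, where

$$\lambda(\lambda+1)=-\frac{\tau}{2-5\tau}\bigg|_{\zeta_0}.$$

The exponents are complex when $\tau(\zeta_0)>2/9$. This is equivalent to $\theta<0$ at $\zeta=2a^2/7$, which is the inequality in (26). So the real solutions of the extremal equation have infinitely many zeros accumulating at $\zeta_0$. This is a violation of the near-horizon Breitenlohner–Freedman bound, a criterion that Durkee and Reall applied to gravitational perturbations of Myers–Perry black holes [13].

For $\zeta_+>\zeta_0$, let $\varphi$ be the regular solution with $\varphi(\zeta_+)=1$. Its zeros are simple. They are finite in number, because $\theta-\tau>0$ at large $\zeta$. As $\zeta_+\to\zeta_0$, the coefficients of (27) converge to the extremal ones on compact subintervals of $(\zeta_0,\infty)$. By continuity and the Sturm separation theorem, the number of zeros tends to infinity.

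This number is locally constant in $\zeta_+$ wherever $\dot\varphi(\infty)\neq0$. Indeed, in that case $\varphi\dot\varphi>0$ at some large $\zeta_1$ beyond which $\theta>\tau$. This condition survives a small change of $\zeta_+$, and by (27) it forbids zeros beyond $\zeta_1$. The simple zeros below $\zeta_1$ move continuously.

There must therefore be an infinite sequence of values $\zeta_+>\zeta_0$, converging to $\zeta_0$, at which $\dot\varphi(\infty)=0$. Since $\dot\beta\to\mu\alpha_\infty/2$, every regular solution of (11) on these black holes has $(\alpha_\infty,\beta_0)=0$. But $(C,\beta_0)\ne0$. By the equivalence proved after (22), **these aligned nonextremal black holes in $AdS_7\times S^4$ admit no solution at all,** whether or not it has the form (6).

On each of them, $\beta=\varphi\beta_0$ is a zero mode. The corresponding four-form (6) is stationary, invariant under the rotation of each plane, regular on the horizon, and of order $r^{-10}$ at infinity. It is nonzero because $KF=K\beta'/(\mu r)$ and $\varphi$ is not constant. So it is linear dipole hair on an asymptotically flat Myers–Perry black hole of eleven dimensional supergravity. Emparan, Ohashi and Shiromizu proved that static black holes cannot carry this kind of hair, and suggested that it requires sufficient rotation, as it does for dipole black rings [14]. Here it appears on a spherical horizon.

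These results concern the leading approximation for large $R$. We have not constructed the backreacted metrics or addressed their stability. In particular, the failure in $AdS_7\times S^4$ does not exclude exact supergravity solutions with those masses and spins. It shows that their flux near the black hole cannot be a stationary linear response to the background. In $AdS_5\times S^5$ and $AdS_4\times S^7$, that approximation is consistent for every aligned nonextremal Myers–Perry black hole.
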